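# The convergence of the $1/N$ expansion in the Gross-Neveu model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The $1/N$ expansion of the ground state energy of the two-dimensional $U(N)$ Gross-Neveu model is studied to all orders, in the presence of a chemical potential, starting from the Bethe ansatz equations. It is shown to converge for every $N\ge3$, with an explicit error bound which is uniform in the chemical potential. At every nonzero density, complex singularities make the radius of convergence strictly smaller than the distance to the singularity of the scattering kernel, so that the expansion diverges for $N=2$. That distance is recovered in the limits of low and high density.

## 1 Introduction and motivations

An expansion in $1/N$ is useful only if the physical value of $N$ is large enough. The leading order does not tell us what "large enough" means. To answer that question one has to control all the orders, and this is seldom possible in a field theory without a cutoff.

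The lecture of Sazdjian [1] explains the method on the model of Gross and Neveu [2]. The ground state and the fermion mass $m$ are found there at leading order. This model allows one to go further, because its $S$-matrix is known [3]. Following an idea of Polyakov and Wiegmann [4], Forgács, Niedermayer and Weisz [5] reduced the ground state problem in a chemical potential $h$ to a linear integral equation, valid at finite $N$.

In 2021, Di Pietro, Mariño, Sberveglieri and Serone [6] studied the $1/N$ expansion of that equation, in the variable

$$\Delta=\frac1{2N-2}.\tag1$$

They found that the series has a finite radius of convergence, and they computed many of its terms numerically. Their estimate of the radius is compatible with the value $1/2$, at which the kernel of the equation becomes singular ($N=2$). Related works have treated the expansion at large $h$ and fixed $N$ [7–9], and chemical potentials acting on several flavors [10]. To our knowledge, no explicit domain of convergence has been derived, and the value $1/2$ has been neither proved nor disproved.

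Let $F$ be the ground state energy density measured from the vacuum. We write

$$F=\sum_{k\ge0}F_k(h)\,\Delta^k=\sum_{k\ge0}f_k(h)\,N^{-k},\tag2$$

and call $R(h)$ the radius of convergence of the first series. We shall prove three results.

1) For all $h>m$ and all $k$,

$$|F_k(h)|\le 6\,|F_0(h)|\,(0.252)^{-k},\qquad |f_k(h)|\le 6\,|F_0(h)|\,(2.99)^{k}.\tag3$$

Both series converge to $F$ for every $N\ge3$.

2) For every $h>m$, one has $R(h)<1/2$ strictly. The second series also has a radius smaller than $1/2$. Both therefore diverge for $N=2$.

3) $R(h)\to1/2$ when $h\to m$ and when $h\to\infty$.

The integral equation of Ref. [5] is our physical input, and we do not rederive it from the Lagrangian. The three results are theorems about its solution.

## 2 The Gross-Neveu model

### 2.1 General properties

The Lagrangian density for $N$ Dirac fields is

$$\mathcal L=\overline\psi^{\,j}i\gamma^\mu\partial_\mu\psi^j+\frac{g_0}{2N}(\overline\psi^{\,j}\psi^j)^2 .\tag4$$

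We couple $h$ to the fermion number of one flavor and take the physical mass $m$ as the unit. For $h>1$ the fermions fill an interval of rapidities $[-B,B]$, and one has [5–7]

$$\epsilon(\theta)-\int_{-B}^BK(\theta-\theta')\epsilon(\theta')\,d\theta'=h-\cosh\theta,\qquad \epsilon(\pm B)=0,\tag5$$

$$F=-\frac1{2\pi}\int_{-B}^B\epsilon(\theta)\cosh\theta\,d\theta .\tag6$$

The Fourier transform of $\delta-K$ is

$$S(\omega)=\frac{1+e^{-a|\omega|}}{1+e^{-\pi|\omega|}},\qquad a=\pi(1-2\Delta).\tag7$$

These equations make sense for all $a>0$. We shall also need the auxiliary case $a=\infty$, in which the numerator of $S$ is 1. Quantities belonging to that case will carry the sign $\flat$.

### 2.2 The ground state

Let $A=1-K$ act on $L^2(-B,B)$, and let $\langle\,,\rangle$ be the bilinear pairing. For $0<a\le\infty$ one has $1/2\le S\le2$, so that $A$ is invertible. We write $A^{-1}=1+L$. Differentiating the equation $A\psi=f$ gives

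$$\begin{aligned}\partial_B\psi(\theta)&=L(\theta,B)\psi(B)+L(\theta,-B)\psi(-B),\\ \partial_\theta\psi(\theta)&=(A^{-1}f')(\theta)-L(\theta,B)\psi(B)+L(\theta,-B)\psi(-B).\end{aligned}\tag8$$

We define

$$c(\lambda)=(A^{-1}\cosh\lambda\theta)(B),\qquad s(\lambda)=(A^{-1}\sinh\lambda\theta)(B),\qquad Q=2L(B,-B).$$

From now on a prime denotes the derivative in $B$ at fixed $a$. Adding the two Eqs. (8) at $\theta=B$, one obtains Krein's system [11], which has been used for the Bethe ansatz in Refs. [9,12]:

$$c'=\lambda s+Qc,\qquad s'=\lambda c-Qs,\tag9$$

with $c=1$ and $s=0$ at $B=0$.

We put $\chi=c(0)$, and write $c,s$ without argument for $\lambda=1$. Since $\chi'=Q\chi$, the function $\chi$ is positive. The quantities $H=c/\chi$, $p=s\chi$ and $Z=\chi^2$ satisfy

$$H'=p/Z,\qquad p'=ZH,\qquad (\ln Z)'=2Q.\tag{10}$$

The boundary condition in Eq. (5) reads $H(B)=h$.

Equation (10) gives $H'>0$ for $B>0$. Comparing derivatives in $B$, one also finds $2pH=\langle e^\theta,A^{-1}e^\theta\rangle$ and $2p=\langle1,A^{-1}\cosh\theta\rangle$. The bounds on $S$ then give $H\ge\mathrm{const}\ e^B/\sqrt B$ at large $B$. Thus each $h>1$ determines a unique $B$, and $F$ is real analytic in $a>0$.

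The boundary condition implies $\partial_\theta\epsilon=-A^{-1}\sinh\theta$. An integration by parts in Eq. (6) shows that $F$ is the value at $H=h$ of

$$\Phi=-\frac1{2\pi}\langle\sinh\theta,A^{-1}\sinh\theta\rangle .\tag{11}$$

This function satisfies

$$\Phi'=-\frac{s^2}\pi=-\frac{pH'}\pi,\qquad 2\pi\Phi=-\big[cs-c\,\partial_\lambda s+s\,\partial_\lambda c\big]_{\lambda=1}.\tag{12}$$

The first relation follows from Eq. (8). The second is checked by differentiating it with Eq. (9).

At $\Delta=0$ the kernel vanishes, and

$$F_0(h)=-\frac8\pi\int_0^{z_0}z^2\sqrt{1+z^2}\,dz,\qquad z_0=\sqrt{(h-1)/2}.\tag{13}$$

## 3 Convergence of the expansion

### 3.1 Complex Fermi rapidity

When $\Delta$ becomes complex at fixed $h$, so does $B$. We therefore set $\theta=Bx$, with $-1\le x\le1$. The kernel becomes

$$k(x)=-\frac1\pi\int_0^\infty M(\pi\omega/B)\cos\omega x\,d\omega,\qquad M(y)=\frac{e^{2\Delta y}-1}{1+e^y}.\tag{14}$$

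We use this expression in the domain

$$|\Delta|\le0.252,\qquad |\arg B|\le\arctan(1/4),\tag{15}$$

where it is holomorphic in both parameters.

Let $y=u+iv$, with $|v|\le u/4$. Then $2|\Delta y|\le0.52\,u$, and

$$|1+e^y|^2=(1+e^u)^2\Big[1-\frac{\sin^2(v/2)}{\cosh^2(u/2)}\Big]\ge\frac{31}{32}(1+e^u)^2,$$

because $\cosh^2x\ge2x^2$. Using $1-e^{-x}\le x/(1+x/2)$, we obtain

$$|M(y)|\le\frac{0.52\,u\,e^{-0.48u}}{0.984\,(1+0.26u)(1+e^{-u})}\le0.32\,u\,e^{-0.48u}.\tag{16}$$

In the last step we used $(1+0.26u)(1+e^{-u})>1.68$. This function is convex, with value $1.700$ and slope $0.008$ at $u=3/2$. It follows that $\|K\|\le2/(3e)<1/4$ and $\|A^{-1}\|\le4/3$.

Let $P(x)=\int_0^xk$, which vanishes at zero and at infinity. With norms taken in $L^2(0,\infty)$, Plancherel's formula and Eq. (16) give

$$J\equiv\|k\|\,\|P\|=\frac1{2\pi}\Big(\int_0^\infty|M|^2du\int_0^\infty|M|^2\frac{du}{u^2}\Big)^{1/2}\le\frac1{9\sqrt2\,\pi}<0.02501.\tag{17}$$

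The total variation of $P^2$ on the half-line is at most $2J$. Hence, for $x,x_1,x_2\ge0$,

$$|P(x)|\le\sqrt J<0.16,\qquad |P(x_1)-P(x_2)|\le\sqrt{2J}<0.224.\tag{18}$$

To obtain the second inequality, one multiplies $P$ by a phase and takes the real part. If the two values then have the same sign, the first inequality suffices. Otherwise $P$ vanishes between them, and the variation of $P^2$ is at least $2P(x_1)^2+2P(x_2)^2$.

Let $k_1(x)=k(1-x)$, and let $I_t$ be the characteristic function of $[-t,t]$, with $0<t\le1$. One has $KI_t=P(x+t)-P(x-t)$, so that

$$\langle k_1,A^{-1}I_t\rangle=P(1+t)-P(1-t)+\langle k_1,A^{-1}KI_t\rangle .$$

The last term is bounded by $\frac43\,2\sqrt2\,J<0.095$. Since $\chi=1+\langle k_1,A^{-1}I_1\rangle$, we find

$$|\langle k_1,A^{-1}I_t\rangle|\le0.32,\qquad|\chi-1|\le0.255.\tag{19}$$

We next introduce $w(x)=(\cosh B-\cosh Bx)/(\cosh B-1)$, which vanishes at $x=\pm1$. The definition of $H$ becomes

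$$H-1=(\cosh B-1)(1+\eta),\qquad\eta=-\langle k_1,A^{-1}w\rangle/\chi.\tag{20}$$

With $\varphi=\arg B$ and $x\ge0$, one has

$$|\sinh Bx|\le\frac{\sinh(x\operatorname{Re}B)}{\cos\varphi},\qquad|\cosh B-1|\ge\cosh(\operatorname{Re}B)-1.\tag{21}$$

The variation of $w$ on $[0,1]$ is thus at most $1/\cos^2\varphi\le17/16$. Writing $w=-\int_0^1I_t\,dw(t)$ and using Eq. (19), we obtain in the whole domain (15)

$$|\eta|\le\frac{0.32\times17/16}{0.745}<0.46.\tag{22}$$

### 3.2 The expansion at fixed chemical potential

We set $z=\sinh(B/2)=z_0e^\zeta$, with $\zeta$ in the rectangle

$$|\operatorname{Re}\zeta|\le0.32,\qquad|\operatorname{Im}\zeta|\le0.244<\arctan(1/4).$$

The formula $B=2z\int_0^1(1+t^2z^2)^{-1/2}dt$ shows that $|\arg B|\le|\arg z|$. We therefore remain in the domain (15).

The condition $H=h$ takes the form

$$\zeta=-\tfrac12\ln(1+\eta).\tag{23}$$

By Eq. (22), the right-hand side has a real part smaller in modulus than $\frac12|\ln0.54|<0.31$, and an imaginary part smaller in modulus than $\frac12\arcsin0.46<0.24$. It maps the rectangle into its interior. By the argument principle, Eq. (23) has exactly one solution there, and this solution is holomorphic in $\Delta$. For real $\Delta$ it is real, by uniqueness, and is therefore the physical solution.

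Equation (11) now continues $F$ to the disk $|\Delta|\le0.252$. To bound it we use Eq. (21), together with $\sinh(\frac12\operatorname{Re}B)\le|z|\le z_0/\sqrt{0.54}$. If $z_0$ is multiplied by a factor greater than 1, the integral (13) grows at most by the fourth power of that factor. Thus

$$|F|\le\frac43\Big(\frac{17}{16}\Big)^{3/2}\frac{|F_0|}{(0.54)^2}<6\,|F_0|.\tag{24}$$

The region $|N|\ge2.99$ is mapped by Eq. (1) into this disk. Cauchy's inequalities give Eq. (3).

In summary, the expansion converges for all $N\ge3$ and all $h>1$, and

$$\Big|F-\sum_{k<n}f_kN^{-k}\Big|\le6\,|F_0|\,\frac{(2.99/N)^n}{1-2.99/N}.\tag{25}$$

## 4 The radius of convergence

We now study the vicinity of $a=0$. The disks that interest us are tangent there to the imaginary axis:

$$|\Delta|<\tfrac12\iff\operatorname{Re}\frac1a>\frac1{2\pi},\qquad\quad|N|>2\iff\operatorname{Re}\frac1a>\frac3{4\pi}.\tag{26}$$

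We shall show that $F$ cannot be continued holomorphically to any disk $\operatorname{Re}(1/a)>C$.

### 4.1 The Wiener-Hopf method

In this subsection $a$ and $B$ are real. The method is that of Refs. [5,8,9], which we rederive in the form we need. Let

$$g(z)=\frac{\Gamma(\frac12+z)\,e^zz^{-z}}{\sqrt{2\pi}},\qquad G(\lambda)=\frac{g(a\lambda/2\pi)}{g(\lambda/2)},\qquad G^\flat(\lambda)=\frac1{g(\lambda/2)}.\tag{27}$$

For $|\arg z|\le3\pi/4$, the functions $g$ and $1/g$ are bounded, and

$$g(z)=1+O(1/z)\quad(z\to\infty),\qquad g(z)=2^{-1/2}\,[1-z\ln z+O(z)]\quad(z\to0).$$

The reflection formula for $\Gamma$ gives $G(i\omega)G(-i\omega)=1/S(\omega)$. On the imaginary axis we define the phase

$$E(\lambda)=e^{-2B\lambda}\,G(-\lambda)/G(\lambda).$$

The function $r(t)=L(B,B-t)$, extended by zero outside $[0,2B]$, satisfies $r-K*r=K$ on that interval. Consider the transform

$$\xi(\lambda)=1+\int_0^{2B}r(t)e^{-\lambda t}dt=e^{-\lambda B}[c(\lambda)+s(\lambda)].$$

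On the imaginary axis it obeys

$$S\,\xi(\lambda)=1+\alpha_1(-\lambda)+e^{-2B\lambda}\alpha_2(\lambda),$$

where $\alpha_{1,2}$ are Laplace transforms of functions in $L^1\cap L^2(0,\infty)$. We put $u_\pm=G\,(1+\alpha_1\pm\alpha_2)$. These functions are bounded in the right half-plane, and $u_\pm-1$ belong to its Hardy space. Combining the last equation at $\lambda$ and at $-\lambda$, we get

$$\frac{2e^{-\lambda B}c(\lambda)}{G(\lambda)}=u_+(-\lambda)+E u_+(\lambda),\qquad\frac{2e^{-\lambda B}s(\lambda)}{G(\lambda)}=u_-(-\lambda)-Eu_-(\lambda).\tag{28}$$

We subtract 1 from these identities and integrate them along the imaginary axis against $1/(\lambda\pm\mu)$, with $\operatorname{Re}\mu>0$. The terms without $E$ are evaluated by Cauchy's formula. On the upper and lower half-axes, $E$ coincides respectively with

$$E_\pm(\lambda)=\frac{e^{-2B\lambda}}{G(\lambda)^2}\,\frac{1+e^{\pm i\pi\lambda}}{1+e^{\pm ia\lambda}}.\tag{29}$$

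We rotate both half-axes onto a ray $\mathcal C$, defined by $\arg\lambda=\gamma$. Here $0<\gamma<\pi/16$, and $\gamma$ is small enough for $E_\pm$ to decrease exponentially on $\mathcal C$. The lower half-axis crosses the poles

$$\lambda_l=(2l+1)\pi/a,\qquad l=0,1,\ldots,$$

which are the renormalon poles of Ref. [8]. The measure $E\,d\lambda/2\pi i$ is thus replaced by a measure $d\nu$. It has the density $j=(E_+-E_-)/2\pi i$ on $\mathcal C$, and at the points $\lambda_l$ it has the weights

$$\nu_l=\frac ia\,q^{2l+1}d_l,\qquad q=e^{-2\pi B/a},\qquad d_l=\frac{(1+e^{-i\pi\lambda_l})\,g(\lambda_l/2)^2}{g(l+\frac12)^2}.\tag{30}$$

For $a=\infty$, the denominator $1+e^{\pm ia\lambda}$ and the poles are absent. The result is

$$u_\pm(\mu)=1\mp\int\frac{u_\pm(\lambda)\,d\nu}{\lambda+\mu},\tag{31}$$

and, for $\mu$ near 1,

$$\begin{aligned}c(\mu)&=\tfrac12G(\mu)e^{\mu B}\Big[1-\int\frac{u_+\,d\nu}{\lambda-\mu}+E_-(\mu)u_+(\mu)\Big],\\ s(\mu)&=\tfrac12G(\mu)e^{\mu B}\Big[1+\int\frac{u_-\,d\nu}{\lambda-\mu}-E_-(\mu)u_-(\mu)\Big].\end{aligned}\tag{32}$$

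We use Eq. (32) only for $a<\pi$ and for $a=\infty$. In these cases no $\lambda_l$ equals 1, and $E_-(1)=0$. Finally,

$$\chi=G(0)\,u_+(0),\qquad Q=\int(u_++u_-)\,d\nu.\tag{33}$$

The first formula is Eq. (28) at $\lambda=0$. The second comes from $c(\mu)-s(\mu)\simeq e^{\mu B}L(B,-B)/\mu$, when $\mu\to\infty$ with $\arg\mu=\pi/4$.

### 4.2 Continuation to small complex $a$

We fix $h>1$, define $B_0$ by $H^\flat(B_0)=h$, and choose $\gamma$ with $\pi\sin\gamma<B_0/4$. The constants in the following estimates may depend on $h$.

Let $X$ be the space of continuous functions on $\mathcal C$ with the norm $\sup|u|/(1+|\lambda|)$. Let $\mathcal H(B)$ be the integral operator of Eq. (31) for $a=\infty$. It is compact on $X$, because $j^\flat$ vanishes at the origin and decreases exponentially.

The operators $1\pm\mathcal H(B_0)$ are invertible. Indeed, a null vector $u$ extends to a function of the Hardy space, and we may restore the imaginary axis as the contour. The equation then says that $\mp u(-\lambda)$ is the orthogonal projection of $Eu$ on the Hardy space of the left half-plane. Since $|E|=1$, the projection preserves the norm of $Eu$ and hence equals $Eu$. Therefore

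$$u(-\lambda)/G^\flat(-\lambda)=\mp e^{-2B_0\lambda}\,u(\lambda)/G^\flat(\lambda).$$

The two sides belong to opposite Hardy spaces, so that $u=0$.

We choose $b>0$ so small that, for $|B-B_0|<3b$, the following hold: $1\pm\mathcal H(B)$ remain invertible, $|\arg B|<\gamma/4$, $\chi^\flat$ and $p^\flat$ do not vanish, and $H^\flat$ is univalent. With $\tau=B/a$, we consider the connected domain

$$\mathcal D:\qquad|B-B_0|<2b,\qquad|\tau|>\tau_*,\qquad-\pi/2<\arg\tau<\gamma/4,\tag{34}$$

where $\tau_*$ is large. In $\mathcal D$ one has $|q|<1$.

We need the size of $D_l=q^{l+1}d_l$. Two cases occur.

1) $|\arg\tau|\le\pi/4$. Then $|q^{l+1}|\le e^{-|B\lambda_l|/\sqrt2}$, and $\sup_l|D_l|$ is exponentially small in $1/|a|$.

2) $\arg\tau<-\pi/4$. Then $e^{-i\pi\lambda_l}$ is exponentially small, and uniformly in $l$

$$d_l=e_l\,[1+O(a)],\qquad e_l=g(l+\tfrac12)^{-2},\qquad1<e_l\le\pi/e.\tag{35}$$

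The last bounds hold because $g$ increases on the positive axis, as follows from $(\ln\Gamma)'(z+\frac12)>\ln z$. In both cases $\sup_l|D_l|\le1.2$.

We regard Eq. (31) as a system for $u|_{\mathcal C}\in X$ and for the square-summable sequence $y_l=q^lu(\lambda_l)$. Its operator has four blocks.

*From the ray to the ray.* One has $E_\pm=E^\flat_\pm\,\phi_\pm(a\lambda/2\pi)$, where

$$\phi_\pm(z)=\frac1{(1+e^{\pm2\pi iz})\,g(z)^2}=1+2z\ln z+O(|z|+|z|^2).$$

These functions are bounded in the sector swept by $a\lambda$. It follows that

$$\big|\phi_\pm(a\lambda/2\pi)-e^{(a\lambda/\pi)\ln|a|}\big|\le\mathrm{const}\ |a|\,(|\lambda|^{1/2}+|\lambda|^2)\,e^{|a\lambda\ln|a||}.$$

This block is therefore $\mathcal H(\tilde B)+O(a)$, with the displaced rapidity

$$\tilde B=B+\frac a{2\pi}\ln\frac1{|a|}.\tag{36}$$

In the same way, $G(1)e^B=2^{-1/2}G^\flat(1)e^{\tilde B}[1+O(a)]$.

*From the poles to the poles.* The matrix is $(i/2\pi)\,q^kD_l/(k+l+1)$. The Hilbert matrix $1/(k+l+1)$ has norm $\pi$ [13], so that this block has norm at most $0.6$.

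*From the ray to the poles.* The norm is $O(a)$, since $|\lambda+\lambda_k|\ge\mathrm{const}\,(k+1)/|a|$ on $\mathcal C$.

*From the poles to the ray.* One has

$$\sum_l\frac{\nu_lu(\lambda_l)}{\lambda_l+\mu}=\kappa+O(|a\mu|\,\|y\|),\qquad\kappa=\frac i\pi\sum_l\frac{D_ly_l}{2l+1}.\tag{37}$$

The same estimate holds at $\mu=-1$.

Up to $O(a)$ the system is triangular, with invertible diagonal blocks. It thus has a uniformly bounded inverse in $\mathcal D$, if $\tau_*$ is large enough. Equations (32), (33) and the second Eq. (12) continue $c$, $s$, $\chi$, $Q$ and $\Phi$ holomorphically to $\mathcal D$. The differential equations of Sec. 2.2, which hold at the real points of $\mathcal D$, remain valid.

Suppose now that $\operatorname{Re}\tau\ge t_1/2\pi$, that is, $|q|\le e^{-t_1}$. We fix the constant $t_1$ so large that the values $\kappa_\pm$ belonging to $u_\pm$ satisfy $|\kappa_\pm|\le1/2$. Equations (31) and (37) give $u_\pm=(1\mp\kappa_\pm)u^\flat_\pm(\tilde B)+O(a)$ in $X$. Hence, with the $\flat$ quantities taken at $\tilde B$,

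$$\sqrt2\,(\chi,c,s)=\big((1-\kappa_+)\chi^\flat,\ (1-\kappa_+)c^\flat,\ (1+\kappa_-)s^\flat\big)+O(a).$$

In this region $Z$, $p$ and their inverses are bounded. The factor $1-\kappa_+$ cancels in $H$, and

$$H=H^\flat(\tilde B)+O(a).\tag{38}$$

### 4.3 The approach to $q=1$

Let $n$ be a large integer. At fixed $a$, with $|-ina-B_0|<3b/2$, we let $B$ move along the segment

$$B=a\tau_t,\qquad\tau_t=-in+\frac t{2\pi},\qquad0<t\le t_1.\tag{39}$$

There $q=e^{-t}$ is real and $a=O(1/n)$. We define

$$v_l=(e_lq^{2l+1})^{1/2},\qquad T_{kl}=\frac{v_kv_l}{2\pi(k+l+1)}.$$

The matrix $T$ is real and symmetric, with $\|T\|<0.6$. By Eq. (35),

$$\frac1{2\sinh t}\le\|v\|^2\le\frac\pi{2e\sinh t}.$$

The solution of the system (31) has a norm $O(\|v\|)$. The sequences $Y^\pm_l=v_lu_\pm(\lambda_l)$ therefore satisfy

$$Y^\pm=(1\pm iT)^{-1}v+O(\|v\|/n).$$

Equation (33) then gives $aQ=2i\langle v,(1+T^2)^{-1}v\rangle+O(1/nt)$. Since $\partial_t=(a/2\pi)\partial_B$, we obtain

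$$t\,\partial_t\ln Z=i\beta(t)+O(1/n),\qquad\beta(t)=\frac{2t}\pi\langle v,(1+T^2)^{-1}v\rangle,\tag{40}$$

where

$$\frac t{2\pi\sinh t}\le\beta(t)\le\frac1e.\tag{41}$$

Thus the phase of $Z$ tends to $-\infty$ when $t\to0$, uniformly in $a$, while $|Z|^{\pm1}\le\mathrm{const}\ t^{-O(1/n)}$.

The coefficients of the linear system (10) for $H$ and $p$ are consequently integrable at $t=0$. The functions $H$, $p$ and $\Phi$ have limits $H_n(a)$, $p_n(a)$ and $\Phi_n(a)$ there. The convergence is uniform in $a$, so that these limits are holomorphic. Moreover, $H$ and $p$ vary only by $O(1/n)$ along the segment. Equation (38) therefore holds on the whole segment, including $t=0$.

We also need the manner in which the limits are approached. For $0<x<1$, Eqs. (40) and (41) give

$$Z(t)/Z(xt)=e^{i\vartheta}\,x^{O(1/n)},\qquad0\le\vartheta\le e^{-1}|\ln x|.$$

Since $\cos\vartheta\ge1-\vartheta^2/2$ and $\int_0^1\ln^2x\,dx=2$, the two integrals $\int_0^1[Z(t)/Z(xt)]^{\pm1}dx$ are bounded and have real parts at least $1-e^{-2}-O(1/n)$. Integrating Eq. (10), we find

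$$H-H_n=\frac{a\,p_n}{2\pi}\,\frac t{Z}\,\Lambda_1,\qquad p-p_n=\frac{aH_n}{2\pi}\,tZ\,\Lambda_2.\tag{42}$$

Here and below, the $\Lambda_i$ are bounded functions of $(t,a)$ with $\operatorname{Re}\Lambda_i>1/2$. Equation (12) now yields

$$\Phi-\Phi_n+\frac{p_n}\pi(H-H_n)=-\frac1\pi\int_0^t(p-p_n)\,\partial_tH\,dt=-\frac{a^2H_np_n}{8\pi^3}\,t^2\Lambda_3.\tag{43}$$

The factor $Z$ has cancelled in the last integral. The phase of the expression (43) thus stays bounded when $t\to0$, whereas that of $H-H_n$ does not.

### 4.4 The singular points

We return to fixed $h$. Consider the path in the $\tau$-plane which starts on the positive axis, follows a circle centered at the origin down to $\tau_{t_1}$, and then follows the segment (39) to $-in$. Equation (38) holds along the whole path.

By Rouché's theorem, the equation $H=h$ has at each point of the path a unique solution $B(\tau)$ with $|B-B_0|<b$. This solution is continuous up to the end point and holomorphic before it. For real $\tau$ it is real, and is the physical Fermi rapidity. From $\tilde B=B_0+O(a)$ and Eq. (36) we deduce

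$$\frac1a=\frac1{B_0}\Big(\tau+\frac{\ln|\tau|}{2\pi}\Big)+O(1).\tag{44}$$

Since $\operatorname{Re}\tau\ge0$, the logarithm places the whole path inside any given disk $\operatorname{Re}(1/a)>C$, once $n$ is large enough.

Let $a(t)$ be the values of $a$ on the segment, and let $a_n=a(0)$. Suppose that $F$ had a holomorphic continuation $\hat F(a)$ to that disk. By continuation along the path, $\hat F(a(t))=\Phi(t,a(t))$. The two functions

$$U_1(a)=h-H_n(a),\qquad U_2(a)=\hat F(a)-\Phi_n(a)+\frac{p_n(a)}\pi\,U_1(a)$$

are holomorphic near $a_n$. At $a=a(t)$ they are given by the first Eq. (42) and by Eq. (43), respectively. They do not vanish for $t>0$, and they tend to zero with $t$. They therefore have zeros of finite orders $n_1,n_2\ge1$ at $a_n$, and their phases, followed continuously in $t$, satisfy

$$\arg U_i(a(t))=n_i\arg\big(a(t)-a_n\big)+O(1).$$

By Eq. (43), $\arg U_2$ is bounded. Hence $\arg U_1$ is bounded as well. But Eq. (42) gives $\arg U_1=-\arg Z+O(1)$, which tends to infinity. This is a contradiction.

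The continuation of $F$ along the path is thus singular at $a_n$. In the variable $\Delta$, these points are

$$\Delta_n=\frac12-\frac{iB_0}{2\pi n}-\frac{B_0\ln n}{4\pi^2n^2}+O(n^{-2}),\qquad|\Delta_n|^2=\frac14-\frac{B_0\ln n}{4\pi^2n^2}+O(n^{-2}).\tag{45}$$

If either series (2) had a radius at least $1/2$, its sum would continue $F$ to one of the disks (26), since $F$ is real analytic for $a>0$. This proves the second result.

### 4.5 Low and high densities

Let $|\Delta|\le\rho<1/2$. The real part of $S$ then has a positive lower bound. By continuity, the same is true of $1+M(\pi|\omega|/B)$ in a small sector around the positive $B$-axis. In that sector, $A^{-1}$ and the product $J$ of Eq. (17) are uniformly bounded.

1) $h\to1$. The kernel (14) is $O(B)$, and so is $\eta$. The argument of Sec. 3.2, applied to a sufficiently small rectangle, shows that $R(h)\ge\rho$ when $h$ is close to 1.

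2) $h\to\infty$. We put $B=\ln h+\zeta$, with $\zeta$ in a bounded disk. The estimates of Sec. 3.1, and the relation $c=\cosh B+\langle k_1,A^{-1}\cosh Bx\rangle$, show that $\chi$ and $ce^{-B}$ are uniformly bounded holomorphic functions of $(\zeta,\Delta)$.

For real $\zeta$ and $0<a<\pi$, one has $\int|d\nu/\lambda|\to0$. Equations (31)–(33) then give $\chi\to1$ and $ce^{-B}\to G(1)/2$. By Vitali's theorem these limits hold locally uniformly for complex values too. Hence $H/h\to\frac12G(1)e^\zeta$.

The function $G(1)$ is holomorphic and nonzero for $\operatorname{Re}a>0$. Rouché's theorem provides a solution of $H=h$ near $\zeta=\ln(2/G(1))$, which is holomorphic in $\Delta$ and real for real $\Delta$. Equation (11) again continues $F$, on any disk smaller than $|\Delta|\le\rho$.

Since $\rho<1/2$ is arbitrary and $R(h)<1/2$, the third result follows.

In summary, the radius of convergence lies between $0.252$ and $1/2$. It never reaches the upper value, but tends to it at both ends of the range of densities.

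## 5 Conclusion

For the Bethe ansatz ground state energy of the $U(N)$ Gross-Neveu model, the question of how large $N$ must be has a complete answer. The $1/N$ expansion converges for $N\ge3$ and diverges for $N=2$, at every nonzero density.

The radius of convergence is not fixed by the singularity of the kernel. The logarithmic displacement (36) of the Fermi rapidity moves the singularities at $q=1$ into the disk $|\Delta|<1/2$. Their distance from the circle is only of order $\ln n/n^2$, which is consistent with numerical estimates close to $1/2$.

We have not determined which singularity is nearest to the origin. The model with five Majorana fields, which has $\Delta=1/3$ and lies outside the $U(N)$ family, is covered here only at sufficiently low or sufficiently high density.
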